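\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Tongues of Nonlinear Instability for Parametrically Driven Discrete Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onsite bright soliton of the parametrically driven discrete nonlinear Schr\"odinger equation at weak coupling. We prove that its region of spectral instability is a single wedge, wider than the existing estimate by the asymptotic factor $\sqrt{41}/5$. We then prove that the spectrally stable region contains infinitely many tongues, one for each harmonic $n\ge2$ of the phase mode, at almost every point of which the soliton is {\it nonlinearly unstable}. Suitable perturbations of size $a$ escape in a time proportional to $a^{2-2n}$. The tongues merge at weak drive, so no positive drive threshold guarantees stability.
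\end{abstract}

\maketitle

{\it Introduction.}
Lattices of coupled nonlinear oscillators can confine energy to a few sites. Such discrete solitons occur in waveguide arrays, in atomic condensates and in micromechanical resonators, and their standard model is the discrete nonlinear Schr\"odinger (DNLS) equation \cite{book}. The fundamental, onsite soliton owes its robustness to gauge invariance: it minimizes the energy locally at fixed $\ell^2$ norm, and that norm is conserved. A parametric drive removes this conservation law and gives the phase mode a nonzero frequency $\omega$.

The effect on the linear spectrum was examined by Susanto, Hoq and Kevrekidis \cite{shk}. They found an oscillatory instability in the plane of the drive $\gamma$ and the coupling $C$, and estimated its boundaries by equating $\omega$ to the edges of the phonon band. They also found numerically that, at detuning $\Lambda=1$, the soliton is spectrally stable for all $C$ if $\gamma$ is below about $0.0135$. Syafwan, Susanto and Cox placed the tip of the unstable region at $\gamma=\Lambda/5$, kept the same boundary estimates, and treated other solitons and damping \cite{ssc}. In the continuum, the oscillatory instability was found in \cite{bbk}, the role of radiation near its onset was studied asymptotically in \cite{abp}, and the spectral threshold was recently characterized rigorously in \cite{hs}.

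Spectral stability need not imply stability, however. A harmonic of an internal mode can radiate into the band, at a rate given by the nonlinear Fermi golden rule \cite{sw}. If the mode has negative energy, this loss makes it grow. The mechanism was formulated by Cuccagna for excited states \cite{cuc}. Maeda proved it for small excited states of a lattice with a potential, for nonlinearities of higher degree and assuming that the golden rule coefficient is nonzero \cite{maeda}. Kevrekidis, Pelinovsky and Saxena demonstrated it for the second harmonic in cubic models by formal expansions and simulations, and asked about higher harmonics \cite{kps}. A proof for the present model faces two obstacles. The golden rule coefficient must be shown to be nonzero at arbitrarily high order. One must also control the cubic self-interaction of the radiation, a known difficulty in one dimension \cite{germain}.

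The aim of this work is to overcome both obstacles at weak coupling. We first determine the spectrally unstable region, and find that the estimates of \cite{shk,ssc} need correction at first order in $C$. Our main result is that this region is the first member of an infinite family. For every $n\ge2$, a tongue of nonlinear instability issues from $\gamma=\Lambda/(4n^2+1)$, $C=0$. In particular, the soliton is unstable for almost every $(\gamma,C)$ with $C$ small and $0<\gamma<3C^2/\Lambda$. All results are analytical, and no spectral or nondegeneracy hypothesis is assumed.

We begin with the linear problem and the golden rule coefficients. We then follow the nonlinear evolution, and close with the limitations of the results and some open questions.

\medskip
{\it Setup and perturbation analysis.}
The equation is
\begin{equation}
i\dot\phi_x=-C\Delta_2\phi_x-|\phi_x|^2\phi_x+\Lambda\phi_x+\gamma\overline{\phi_x},\qquad x\in\mathbb Z,
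\label{model}
\end{equation}
with $\Delta_2\phi_x=\phi_{x+1}-2\phi_x+\phi_{x-1}$ and $0<\gamma<\Lambda$. Rescaling $t$ and $\phi$ replaces $(C,\Lambda,\gamma)$ by $(c,1-g,g)$, where
\[
c=\frac{C}{\Lambda+\gamma},\qquad g=\frac{\gamma}{\Lambda+\gamma}\in(0,\tfrac12).
\]
Throughout, $0<c<c_0$, where $c_0$ is a small absolute constant. The flow on $\ell^2$ conserves
\[
H=\sum_x\Big[c|\phi_{x+1}-\phi_x|^2+(1-g)|\phi_x|^2+g\,{\rm Re}\,\phi_x^2-\tfrac12|\phi_x|^4\Big].
\]
We write $\sigma_j$ for the Pauli matrices, a dot for the bilinear pairing, and $\ell^2_\sigma$ for the space with norm $\|e^{\sigma|x|}f\|_2$. The letter $K$ denotes constants that may change from line to line.

The soliton is the even solution of $-c\Delta_2u+u-u^3=0$ continued from $u_x=\delta_{x0}$ by the implicit function theorem \cite{ma}. It is analytic in $c$, and $u_x$ vanishes to order $|x|$ at $c=0$. The Schwarz lemma and the equation at $x=0$ give
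\begin{equation}
|u_x|\le K(K|c|)^{|x|},\qquad u_0^2=1+2c+O(c^2).
\label{u}
\end{equation}
The perturbation $v=(p,q)=(\phi-u,\bar\phi-u)$ satisfies
\begin{equation}
\dot v=Av+i\sigma_3N(v),\qquad A=-i\sigma_3L,\qquad L=-c\Delta_2+1-g+g\sigma_1+U,
\label{v}
\end{equation}
where $U=-u^2(2+\sigma_1)$ and
\[
N(v)=\big(u(p^2+2pq)+p^2q,\ u(q^2+2pq)+q^2p\big).
\]
Let $A_0$ be the operator $A$ with $U$ omitted. Its frequencies are $\pm\theta(k)$, where $\theta^2=(1-g+2c-2c\cos k)^2-g^2$. The phonon band is therefore $[\omega_L,\omega_U]$, with
\[
\omega_L^2=1-2g,\qquad \omega_U^2=(1+4c)(1-2g+4c).
\]

On the eigenspaces of $\sigma_1$, $L$ reduces to $L_-=-c\Delta_2+1-3u^2$ and $L_+=-c\Delta_2+1-2g-u^2$, and $-A^2=L_+L_-\oplus L_-L_+$. By perturbation from $c=0$, $L_-$ is invertible with one negative eigenvalue. Next, $L_+u=-2gu$. If $\eta_0=0$, then $|\eta_x|^2\le|x|\sum_y|\eta_{y+1}-\eta_y|^2$. Since $\sum|x|u_x^2\le c$, we have $L_+\ge1-2g$ on such sequences. By the min--max principle, $L$ is invertible and has exactly two negative eigenvalues.

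The operator $L_+L_-$ is within $O(c)$ of the diagonal operator with entry $4g$ at $x=0$ and $1-2g$ elsewhere. Suppose first that $|g-\frac16|\ge K_0c$, with $K_0$ large. Then $L_+L_-$ has a simple real eigenvalue $\omega^2=4g+O(c)$, with eigenvector $\eta$ close to $\delta_{x0}$. For $0\le g\le\frac1{10}$ this eigenvalue is analytic in $(g,c)$ and vanishes at $g=0$, so in that range
\begin{equation}
\omega^2=4g\,[1+O(c)],\qquad \partial_g\omega^2=4+O(c).
\label{om}
\end{equation}
Thus $\omega^2>0$ in all cases. This is the phase mode: $A\psi=i\omega\psi$ and $A\sigma_1\psi=-i\omega\sigma_1\psi$, with $\psi$ real. Its energy $\psi\cdot L\psi$ is a positive multiple of $\eta\cdot L_-\eta$, and so is negative.

The pair $\psi,\sigma_1\psi$ exhausts the negative directions of $L$. Let $P$ be the complementary spectral projection. On its range, $\|f\|_L^2=\bar f\cdot Lf$ defines a norm equivalent to the $\ell^2$ norm, in which $A$ is skew-adjoint. Hence $e^{tA}$ is bounded, and the soliton is linearly stable.

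To examine the spectrum near the band, write $i\lambda-A=i\sigma_3M(\lambda)$, with the symmetric operator $M(\lambda)=L+\lambda\sigma_3$. Let $g\le\frac15$, and let $\lambda$ lie in a fixed small disc about $\omega_L$. Negative frequencies follow from $\sigma_1M(\lambda)\sigma_1=M(-\lambda)$. Put
\[
\mu=\sqrt{\lambda^2+g^2},\qquad \Pi_\pm=\frac12\Big(1\pm\frac{g\sigma_1+\lambda\sigma_3}{\mu}\Big),\qquad
c(\zeta_\pm+\zeta_\pm^{-1}-2)=1-g\pm\mu,
\]
with $|\zeta_\pm|<1$ off the band. Then $\zeta_+=O(c)$, and we write $\zeta=\zeta_-$. Without $U$, the restriction of $M$ to $x\ge1$ has the Green function
\[
\frac1c\sum_\pm\Pi_\pm\sum_{j=0}^{\min(x,y)-1}\zeta_\pm^{|x-y|+1+2j}.
\]
We restore $U$ by a Neumann series, whose ratio is at most $Kc^{-1}\sum_{x\ge1}x^2u_x^2=O(c)$. The resulting Green function satisfies $G_{xy}=O(xy/c)$ and $G_{11}=\zeta\Pi_-/c+O(1)$, uniformly for $|\zeta|\le1$. Eliminating both half-lines, we find that off the band $M(\lambda)$ is invertible exactly when the following $2\times2$ matrix is:
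\begin{equation}
S=M_{00}-2c^2G_{11}=-(1+g+2c)-(1-g+2c)\sigma_1+\lambda\sigma_3-2c\zeta\Pi_-+O(c^2).
\label{S}
\end{equation}

Consider now the remaining parameters, $g=\frac16+c\beta$ with $|\beta|\le K_0$. The whole spectrum has $\lambda^2=\frac23+O(c)$, so only $|\zeta|\ge\varepsilon$ matters, for a fixed small $\varepsilon$. We take $\zeta$ as the spectral variable, so that
\begin{equation}
\lambda^2=1-2g+\tfrac53c\,(2-\zeta-\zeta^{-1})+O(c^2).
\label{lam}
\end{equation}
By \eqref{u}, the Neumann series converges on the annulus $\varepsilon\le|\zeta|\le1/\varepsilon$. There $S$ is analytic in $(\zeta,\beta,c)$, and real for real arguments. At $c=0$ we have $\mu=\frac56$ and
\[
{\rm tr}(\Pi_-\,{\rm adj}\,M_{00})=-(1+g)-\frac{g(1-g)-\lambda^2}{\mu}=-\frac8{15}.
\]
It follows that $\det S=4g(1+2c)-\lambda^2+\frac{16}{15}c\zeta+O(c^2)$, or
\begin{equation}
\frac{15\zeta}{c}\det S=41\zeta^2+30(3\beta-1)\zeta+25+O(c).
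\label{quad}
\end{equation}

By Rouch\'e's theorem, \eqref{quad} has exactly two zeros in the annulus. Real zeros give real $\lambda$. A nonreal pair has $|\zeta|^2=\frac{25}{41}+O(c)<1$, and so gives a quartet of eigenvalues with nonreal $\lambda$. The squared difference of the two zeros is analytic in $(\beta,c)$. At $c=0$ it vanishes only at $\beta=\frac13\pm\frac{\sqrt{41}}9$, and does so simply. We apply the implicit function theorem, use \eqref{lam} for the growth rate, and return to the original variables.

\smallskip
\noindent{\bf Theorem 1.} {\it For small $C/\Lambda>0$ and $0<\gamma<\Lambda$, the soliton is spectrally unstable if and only if $\gamma_-(C)<\gamma<\gamma_+(C)$, where $\gamma_\pm$ are analytic and}
\begin{equation}
\gamma_\pm=\frac\Lambda5+\Big(\frac25\pm\frac{2\sqrt{41}}{15}\Big)C+O(C^2).
\label{wedge}
\end{equation}
{\it At $\gamma=\frac\Lambda5+(\frac25+\frac{2\sqrt{41}}{15}b)C$, with $|b|<1$ fixed, the growth rate is $C\sqrt{32(1-b^2)/123}+O(C^2)$.}
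\smallskip

The estimates of \cite{shk,ssc} have slopes $\frac25\pm\frac23$. They correspond to dropping the term $2c\zeta\Pi_-$ in \eqref{S}. That term couples the phase mode to the phonons, and is as large as the bandwidth.

From here on $g\le\frac1{10}$, so the soliton is linearly stable. Now $\det S=4g-\lambda^2+O(c)$ stays away from zero near the band. The construction above therefore gives the following property of $\G(\lambda)=(i\lambda-A)^{-1}P$, for every small $\sigma>0$.

\smallskip
\noindent(R) {\it The spectrum of $-iA$ on the range of $P$ is $\pm[\omega_L,\omega_U]$. As an operator from $\ell^2_\sigma$ to $\ell^2_{-\sigma}$, $\G(\lambda)$ is bounded uniformly in $\lambda$. It continues analytically from ${\rm Im}\,\lambda<0$ across every real point other than $\pm\omega_L,\pm\omega_U$.}
\smallskip

Conjugation by $e^{\sigma|x|}$ changes $A$ by $O(\sigma)$. Hence $\psi$ decays exponentially, and $P$, $L^{-1}$ and $\G(\lambda)$ (for fixed $\lambda$ off the bands) are bounded on $\ell^2_{\pm\sigma}$ for small $\sigma$.

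We next consider the harmonics of the phase mode. For $n\ge2$, define the tongue
\begin{equation}
\mathcal T_n=\{(g,c):\ (n-1)\omega<\omega_L<n\omega<\omega_U\}.
\label{tongue}
\end{equation}
By \eqref{om}, the ratios $\omega/\omega_L>\omega/\omega_U$ increase strictly with $g$, from $0$ to values above $\frac12$. Each slice of $\mathcal T_n$ at fixed $c\in(0,c_0)$ is thus a nonempty interval with continuous endpoints, and $\mathcal T_n$ is connected. Its tip is at $c=0$, $g=1/(4n^2+2)$, which means $\gamma=\Lambda/(4n^2+1)$.

Insert $v=\sum_{m\ge1}v_mw^m$, with $w\propto e^{i\omega t}$ and $v_1=\psi$, into \eqref{v}. This gives
\begin{equation}
M(m\omega)v_m=N_m,
\label{rec}
\end{equation}
where $N_m$, the coefficient of $w^m$ in $N(v)$, involves only $v_1,\dots,v_{m-1}$. In $\mathcal T_n$, \eqref{rec} determines exponentially decaying $v_2,\dots,v_{n-1}$, and hence $N_n$.

At $\lambda=n\omega$, let $\theta(k)=n\omega$ with $0<k<\pi$. The range of $\Pi_-$ is spanned by $h=(-\alpha,1)$, where $\alpha=g/(n\omega+\mu)$. Set
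\[
\Psi^0_x=h\,\frac{\sin k|x|}{\sin k},\qquad
\Psi=\Psi^0-M(n\omega-i0)^{-1}\big[M(n\omega)\Psi^0\big],\qquad
\mathcal F_n=\Psi\cdot N_n .
\]
The sequence in brackets equals $-2ch$ at $x=0$ and $U\Psi^0$ elsewhere. So $\Psi$ is a bounded solution of $M(n\omega)\Psi=0$. The golden rule coefficient $\mathcal F_n$ is the obstruction to solving \eqref{rec} at $m=n$ with a decaying $v_n$. It is real-analytic on $\mathcal T_n$ if we normalize the first component of $\psi_0$ to be $2$.

Near the tip, $u$ and $v_1,\dots,v_{n-1}$ are analytic in $\ell^2_\sigma$ up to $c=0$, where they are supported at $x=0$. Since $N$ is cubic in $(u,v)$, we get $\sum_{x\ne0}|x||N_{n,x}|=O(c^3)$. The elimination leading to \eqref{S} gives $\Psi_0=2cS^{-1}h+O(c^2)$, and $\Psi_x=O(|x|)$ for $x\neq0$, uniformly in $k$. Therefore
\[
\mathcal F_n=2c\,h\cdot S^{-1}N_{n,0}+O(c^2).
\]

At the tip, $S^{-1}N_{n,0}$ becomes the coefficient $v_n$ for a single uncoupled site. That problem can be solved to all orders. Treat $\phi$ and $\tilde\phi=\bar\phi$ as independent, let $s=\sqrt g$, and put
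\[
\phi=\frac{1+w}{1-w},\qquad \tilde\phi=\frac{1-\rho w}{1+\rho w},\qquad \rho=\frac{1-s}{1+s},\qquad w\propto e^{2ist}.
\]
These functions satisfy $\phi\tilde\phi-1=s(\phi-\tilde\phi)$, $i\dot\phi=s(1-\phi^2)$ and $i\dot{\tilde\phi}=s(1-\tilde\phi^2)$. These three identities imply the uncoupled equation and its conjugate. Expanding in $w$ gives $v_m=2(1,(-\rho)^m)$. Hence, as $(g,c)$ tends to the tip within $\mathcal T_n$,
\begin{equation}
\mathcal F_n/c\ \longrightarrow\ 4\,[(-\rho)^n-\alpha].
\label{fgr}
\end{equation}
At the tip $s<1/(2n)$, so $\rho^n>(1-1/n)^n\ge\frac14$. On the other hand, $0<\alpha<g/(1-g)\le\frac1{17}$. The limit \eqref{fgr} is thus nonzero for every $n$.

Call a point of $\mathcal T_n$ {\it regular} if $\mathcal F_n\ne0$ and $\omega_U/\omega$ is not an integer. The zero set of a nontrivial analytic function on a connected domain has measure zero, and the second condition removes only curves. We conclude that {\it the regular points form an open subset of full measure in $\mathcal T_n$, which contains all points of $\mathcal T_n$ near its tip.}

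\medskip
{\it Dynamical results.}
Fix a regular point of $\mathcal T_n$. Constants, including those implied by $\lesssim$ and $\asymp$, may now depend on this point but not on the solution. We prove instability in five steps.

\smallskip
(i) {\it Normal form.} Rescale $\psi$ so that $\psi\cdot L\psi=-\frac12$, and write $v=z\psi+\bar z\sigma_1\psi+f$ with $f=Pv$. Call a function of $(z,\bar z,f)$ {\it local} if, for some $\sigma>0$, it is analytic near the origin of $\mathbb C^2\times\ell^2_{-\sigma}$ with values in $\mathbb C$ or $\ell^2_\sigma$. All nonlinear terms in the equations for $z$ and $f$ are local, except the term $PQ(f)$ in the second, where $Q(p,q)=i\sigma_3(p^2q,q^2p)$.

We make the usual substitutions (cf.\ \cite{cuc,bc})
\[
f\mapsto f+z^j\bar z^l y,\qquad z\mapsto z+z^j\bar z^l\,y\cdot f,\qquad z\mapsto z+y\,z^j\bar z^l,
\]
together with their conjugates. Here $y$ is an exponentially decaying sequence or, in the last case, a number. They preserve the structure just described. They remove the corresponding monomial, changing otherwise only terms of higher degree, if we can invert, respectively, $i(j-l)\omega-A$ on the range of $P$, $i(j-l-1)\omega+A$ on that range, or the number $j-l-1$.

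By (R) and \eqref{tongue}, the frequencies $m\omega$ with $|m|<n$ are outside the bands. Proceeding by increasing degree, we remove from the $f$ equation all $z^j\bar z^l$ with $j+l\le n$, except $z^n$ and $\bar z^n$. From the $z$ equation we remove the terms linear in $f$ with $j+l\le n-2$, and all $z^j\bar z^l$ with $j+l\le2n-2$ and $j-l\ne1$. In the new variables,
\begin{align}
|\dot z-i\Omega(|z|^2)z|&\lesssim|z|^{2n-1}+|z|^{n-1}\|f\|_\infty+\|f\|_\infty^2,\label{z}\\
\dot f&=Af+P\,[B(z)+V(z)f+Q(f)+r],\qquad \|r\|_{\ell^2_\sigma}\lesssim|z|^{2n}+\|f\|_\infty^2 .\label{f}
\end{align}
Here $B=PB$ and $V$ are polynomials in $z,\bar z$. Their coefficients are, respectively, vectors in $\ell^2_\sigma$ and operators from $\ell^2_{-\sigma}$ to $\ell^2_\sigma$, and
\[
B(z)=z^nB_n+\bar z^n\sigma_1\bar B_n+O(|z|^{n+1}),\qquad V(0)=0 .
\]
All Taylor coefficients of \eqref{v} are $i$ times real ones. Each $y$ is therefore real, and this property persists. In particular $\Omega$ is a real polynomial, with $\Omega(0)=\omega$. Since the transformation is near the identity,
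\begin{equation}
2[H(\phi)-H(u)]=-|z|^2+\|f\|_L^2+O\big((|z|+\|f\|_2)^3\big).
\label{en}
\end{equation}

To identify $B_n$, note that $(z,\bar z,f)=(w,0,0)$ solves the complexified new system up to the term $w^nB_n$ and errors $O(w^{n+1})$. In the old variables this curve is a series $\sum v_mw^m$ with decaying coefficients. These satisfy \eqref{rec} for $m<n$, and $B_n=i\sigma_3[N_n-M(n\omega)v_n]$. Hence $\Psi\cdot\sigma_3B_n=i\mathcal F_n$.

By (R), the spectral measure of $B_n$ for the self-adjoint operator $-iA$ has a bounded density $\varrho$, smooth near $n\omega$. Let $y_\epsilon=\G(n\omega-i\epsilon)B_n$ and $\Psi^\epsilon=e^{-\epsilon|x|}\Psi$. Since $\|M(n\omega-i\epsilon)\Psi^\epsilon\|_2\lesssim\epsilon^{1/2}$ and $\sigma_3B_n=iM(n\omega-i\epsilon)y_\epsilon$, we have
\[
|\Psi^\epsilon\cdot\sigma_3B_n|^2\lesssim\epsilon\|y_\epsilon\|_L^2 .
\]
As $\epsilon\to0^+$, the left side tends to $|\mathcal F_n|^2$ and the right side to $\pi\varrho(n\omega)$. Therefore
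\[
\Gamma:=4\pi\varrho(n\omega)>0 .
\]

\smallskip
(ii) {\it Growth of the phase mode.} Take $z(0)=a>0$ and $f(0)=0$, extend both by zero to $t<0$, and define
\begin{equation}
\delta(t)^2=a^2+\Gamma\int_0^t|z|^{2n}\,dt'.
\label{delta}
\end{equation}
Suppose that on $[0,t_*]$ we have $\delta\le\delta_{\max}$ and
\begin{equation}
\tfrac12\delta\le|z|\le2\delta,\qquad \|f\|_L\le2\delta,\qquad \|f\|_\infty\le\delta^{n-1/2}.
\label{boot}
\end{equation}
These inequalities are strict at $t=0$. We shall show that they are strict at $t_*$, provided $\delta_{\max}$ is small, independently of $a$ and $t_*$. By continuity they then hold until $\delta=\delta_{\max}$.

Write $\delta_*=\delta(t_*)$. From \eqref{delta} and \eqref{boot}, $\dot\delta\asymp\delta^{2n-1}$, so
\begin{equation}
t_*-t\lesssim\delta(t)^{2-2n},\qquad \int_0^{t_*}\delta^p\,dt\lesssim\delta_*^{p-2n+2}\quad(p>2n-2).
\label{int}
\end{equation}
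Let $\D F(t)=\int_{-\infty}^te^{(t-t')A}PF(t')\,dt'$. With time norms taken over $(-\infty,t_*]$, put $\tn f=\|f\|_{L^\infty\ell^2}+\|f\|_{L^2\ell^2_{-\sigma}}$. Property (R) gives Kato's smoothing estimate \cite{kato},
\begin{equation}
\tn{\D(F_1+F_2)}\lesssim\|F_1\|_{L^2\ell^2_\sigma}+\|F_2\|_{L^1\ell^2}.
\label{kato}
\end{equation}
Indeed, Plancherel's theorem bounds the weighted norm of $\D F_1$, and the identity for $\frac d{dt}\|\D F_1\|_L^2$ then bounds its $L^\infty\ell^2$ norm. The dual of the latter bound is $\|e^{tA}Py\|_{L^2\ell^2_{-\sigma}}\lesssim\|y\|_2$, which handles $F_2$.

By \eqref{boot} and \eqref{int}, the $L^2\ell^2_\sigma$ norms of $B(z)$, $V(z)f$ and $r$ are $O(\delta_*)$, $O(\delta_*\tn f)$ and $O(\delta_*^n)$. Also $\|Q(f)\|_{L^1\ell^2}\lesssim\delta_*\tn f$. Hence
\begin{equation}
\tn f\lesssim\delta_*,\qquad \tn{f-\D[z^nB_n+\bar z^n\sigma_1\bar B_n]}\lesssim\delta_*^2 .
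\label{lead}
\end{equation}

Let $Z=z^n\mathbf 1_{[0,t_*]}$. The spectral theorem gives $\|\D[z^nB_n](t_*)\|_L^2=\int|\hat Z|^2\varrho\,d\lambda$. By \eqref{z}, $\dot Z-in\omega Z$ consists of a function $O(\delta^{n+3/2})$, whose $L^2$ norm is $O(\delta_*^{5/2})$, and two point masses of size $O(\delta_*^n)$. So the $L^2$ norm of $\hat Z$ on $|\lambda-n\omega|>\delta_*$ is $O(\delta_*^{3/2})$. Up to this error, the two conjugate terms in \eqref{lead} have disjoint spectral supports, near $\pm n\omega$. It follows that
\[
\|f(t_*)\|_L^2=4\pi\varrho(n\omega)\int_0^{t_*}|z|^{2n}dt+O(\delta_*^{5/2})=\delta_*^2-a^2+O(\delta_*^{5/2}).
\]
Conservation of \eqref{en} now gives
\begin{equation}
|z(t_*)|^2=\delta_*^2+O(\delta_*^{5/2}).
\label{grow}
\end{equation}
This is where the negative energy of the phase mode enters. The bounds on $|z|$ and $\|f\|_L$ in \eqref{boot} are thus strict at $t_*$.

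It remains to improve the bound on $\|f\|_\infty$. The $\ell^2$ norm is far too large for this purpose. Nor is the radiation monochromatic, since its frequency drifts as the mode grows. We shall show that the drift is too slow to focus it, using a wave packet decomposition in the spirit of \cite{cf}.

\smallskip
(iii) {\it Waves of slowly varying frequency.} For a small number $\delta$, put
\[
T=\delta^{2-2n},\qquad R=\delta^{1/2-n},\qquad\text{so that}\quad R\le T=\delta R^2 .
\]
Call a smooth function $F$ on $\mathbb R^d$ a {\it chirp} at scale $\delta$, with frequency $\kappa:\mathbb R^d\to\mathbb R^d$, if for all $X,Y$ and all multi-indices $J$
\begin{equation}
|\kappa(X)-\kappa(Y)|\lesssim R^{-2}|X-Y|,\qquad
\big|(\partial_X-i\kappa(Y))^JF(X)\big|_{X=Y}\lesssim_J R^{-|J|}.
\label{chirp}
\end{equation}
All statements about chirps refer to families with constants uniform in $\delta$. The constants may grow in each operation, but we use only finitely many operations.

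Products of chirps are chirps, and their frequencies add. Conjugates, translates and restrictions to coordinate hyperplanes are chirps. So are plane waves and smooth cutoffs of width $T$. A chirp at scale $\delta$ is also one at any larger scale.

A continuous partition of unity of width $R$ writes any chirp as
\begin{equation}
F(X)=R^{-d}\int e^{i\kappa(Y)\cdot X}a_Y\Big(\frac{X-Y}R\Big)\,dY,
\label{packet}
\end{equation}
with $a_Y$ bounded in the Schwartz class. Conversely, every such integral, with $\kappa$ as in \eqref{chirp}, is a chirp. To see this, apply powers of $R(\partial_X-i\kappa(Y_0))$ at $X=Y_0$. They produce derivatives of $a_Y$ and factors $R|\kappa(Y)-\kappa(Y_0)|\lesssim|Y-Y_0|/R$, which the decay of $a_Y$ absorbs.

The key property is the following, where $D=-i\partial$.

\smallskip
\noindent(P) {\it Let $\vartheta$ be real, and let $b$ and $\nabla\vartheta$ be bounded with all their derivatives. If $F$ is a chirp, then $b(D)e^{i\tau\vartheta(D)}F(X)$ agrees for $|\tau|\le KT$ with a chirp in $(\tau,X)$. Its frequency takes values of the form $(\vartheta(\kappa(Y)),\kappa(Y))$.}
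\smallskip

To prove this, write $\kappa=\kappa(Y)$. The operator maps the packet in \eqref{packet} to
\[
e^{i\kappa\cdot X+i\tau\vartheta(\kappa)}\,a_{Y,\tau}\Big(\frac{X-Y+\tau\nabla\vartheta(\kappa)}R\Big),
\]
where
\[
\hat a_{Y,\tau}(\xi)=b(\kappa+\xi/R)\,e^{i\tau[\vartheta(\kappa+\xi/R)-\vartheta(\kappa)-\nabla\vartheta(\kappa)\cdot\xi/R]}\,\hat a_Y(\xi).
\]
Since $|\tau|/R^2\lesssim\delta$, the functions $(R\partial_\tau)^ja_{Y,\tau}$ are bounded in the Schwartz class for each $j$. For the same reason, $Y\mapsto\tau\nabla\vartheta(\kappa(Y))$ has Lipschitz constant $O(\delta)$. So $Y_0=X+\tau\nabla\vartheta(\kappa(Y_0))$ has a unique solution, Lipschitz in $(\tau,X)$, and the argument of $a_{Y,\tau}$ has size $\asymp|Y-Y_0|/R$. The differentiation argument just given proves \eqref{chirp} with frequency $(\vartheta(\kappa(Y_0)),\kappa(Y_0))$. A cutoff in $\tau$ completes the proof.

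\smallskip
(iv) {\it Response of the lattice to chirps.} Let $\W_\delta$ be the class of functions on $\mathbb Z\times(-\infty,t_*]$ with two properties. First, they vanish for $t<t_*-KT$. Second, up to a uniform error $O(\delta^\infty)$, they are integrals of chirps in $(x,t)$ against a measure of bounded total variation. Each of these chirps must have temporal frequency within $O(\delta^{1/2})$ of some $m\omega$, with $m$ an integer and $|m|\le K$. Here $O(\delta^\infty)$ means $O(\delta^j)$ for every $j$.

Put $\delta_j=2^{-j}\delta_*$ for $j\ge0$. For $p>0$, let $\W^p$ consist of the finite sums $\sum_j\delta_j^pF_j$ with $F_j\in\W_{\delta_j}$ uniformly. Write $\W^{p-}$ for membership in $\W^{p'}$ for all $0<p'<p$. Assigning each product to the larger of its two scales gives $\W^p\W^{p'}\subset\W^{p+p'}$. The support condition shows that $F\in\W^p$ satisfies $\|F(t)\|_\infty\lesssim\min\{\delta_*^p,(t_*-t)^{-p/(2n-2)}\}$. In particular,
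\begin{equation}
F\in\W^{n-}\quad\Longrightarrow\quad \sup_t\|F\|_\infty\lesssim\delta_*^{n-1/3},\qquad \int\|F\|_\infty^2\,dt\lesssim\delta_* .
\label{sup}
\end{equation}

Write $F\in\W^p_{\rm loc}$ if, for some $\sigma>0$, the functions of time $e^{\sigma|y|}F_y(t)$ lie in $\W^p$ uniformly in the site $y$. Bounded operators from $\ell^2_{-\sigma}$ to $\ell^2_\sigma$ map $\W^p$ into $\W^p_{\rm loc}$. Also $\W^p_{\rm loc}\subset\W^p$, because a Kronecker delta is an average of plane waves. We claim that
\begin{equation}
\D\,\W^p_{\rm loc}\subset\W^{p-},\qquad \D\,\W^p\subset\W^{(p-2n+2)-}\quad(\text{the latter for }p>2n-2).
\label{resp}
\end{equation}

For the first inclusion it suffices to treat one scale. The operator $\D$ is causal, so it preserves the support condition. It also preserves the size of the $O(\delta^\infty)$ errors, since $e^{tA}P$ is bounded. After a cutoff, we are left with a source at one site $y$, given by a chirp $\varphi(t)$ supported in $|t-t_*|\le KT$ and having frequency near $m\omega$.

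At a regular point, $m\omega$ is not a band edge. Choose a smooth cutoff $\chi$, equal to $1$ near $m\omega$ and supported in a small interval free of band edges. By \eqref{packet}, $(1-\chi(D_t))\varphi$ is $O(\delta^\infty)$ in $L^1$, and can be dropped. On the remainder, $\D$ acts as the multiplier $\G(D_t)$.

With $W=A-A_0$ and $\G_0(\lambda)=(i\lambda-A_0)^{-1}$, we have
\[
\G=\G_0\,(P+W\G).
\]
Apply (R) with weight $\sigma/2$. Each $C^j$ norm of the entries $\chi\,(P+W\G)_{y'y}$, summed over $y'$, is then $O(e^{\sigma|y|/2})$. The decay of the source absorbs this factor when we sum over $y$.

The kernel of $\chi\G_0$ has a part that decays exponentially in $|x-y'|$, together with its $\lambda$ derivatives. By (P) with $\tau=0$, this part contributes a summable family of chirps at single sites. If $m\omega$ lies in a band, there is also a wave $b(\lambda)e^{-ik(\lambda)|x-y'|}$, with $k$ real and smooth and $k'\ne0$. For $|x-y'|>K'T$ with $K'$ large, its contribution at the relevant times is $O(\delta^\infty)$, by integration by parts in $\lambda$. On each of the two remaining intervals on either side of $y'$, it is a chirp in $(x,t)$, by (P) with $\tau=\pm(x-y')$. The indicator of such an interval is a superposition of plane waves of total weight $O(\log T)$, the $L^1$ norm of the Dirichlet kernel. Only a logarithm is lost, which proves the first inclusion.

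For the second inclusion, let $\D_0$ be the Duhamel operator of $A_0$. On $\W_\delta$ it equals
\[
\D_0F(t)=\int_0^{KT}e^{\tau A_0}F(t-\tau)\,d\tau,\qquad e^{\tau A_0}=\sum_\pm b_\pm(D_x)e^{\pm i\tau\theta(D_x)},
\]
with smooth periodic symbols. By (P), the integrand maps chirps to chirps without changing the range of their frequency. Errors stay $O(\delta^\infty)$, because $e^{\tau A_0}$ grows at most polynomially on $\ell^\infty$. The integral costs a factor $T$, so $\D_0\W^p\subset\W^{p-2n+2}$. Finally,
\[
\D=P\D_0+\D W\D_0,
\]
and $1-P$ and $W$ map $\ell^2_{-\sigma}$ to $\ell^2_\sigma$. The first inclusion thus gives the second.

\smallskip
(v) {\it The amplitude of the radiation.} We first approximate $z$ by some $\tilde z$ with
\begin{equation}
\tilde z\in\W^{1-},\qquad \|z-\tilde z\|_{L^2}\lesssim\delta_*^{3/4}.
\label{zt}
\end{equation}
Let $I_j\subset[0,t_*]$ be the interval on which $\delta_{j+1}<\delta(t)\le\delta_j$. Put $z_j=z\mathbf 1_{I_j}$, and take $R$ and $T$ at scale $\delta_j$. By \eqref{int}, $I_j\subset[t_*-KT,t_*]$. Let $\nu=\Omega(|z|^2)$ on $I_j$, extended continuously by constants. Since $n\ge2$, \eqref{z} and \eqref{boot} give on $I_j$
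\[
|\dot z-i\nu z|\lesssim\delta_j^{2n-3/2}\le\delta_j/R,\qquad |\dot\nu|\lesssim\delta_j^{2n-1/2}\le R^{-2}.
\]

Choose a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and set $a_Y(\tau)=\chi(\tau)z_j(Y+R\tau)e^{-iR\nu(Y)\tau}$. Then
\begin{equation}
z_j(t)=R^{-1}\int e^{i\nu(Y)(t-Y)}\,(\chi a_Y)\Big(\frac{t-Y}R\Big)\,dY .
\label{zj}
\end{equation}
Both $a_Y$ and $a_Y'$ are $O(\delta_j)$, apart from at most two jumps of size $O(\delta_j)$. Hence $|\hat a_Y(\xi)|\lesssim\delta_j/(1+|\xi|)$.

Define $\tilde z_j$ by truncating $\hat a_Y$ in \eqref{zj} to $|\xi|\le\Xi=R\delta_j^{1/2}$. For each $\xi$, the $Y$ integral has the form \eqref{packet}, with frequency $\nu+\xi/R=\omega+O(\delta_j^{1/2})$. Integrating over $\xi$ shows that $\tilde z_j\in\delta_j|\log\delta_j|\,\W_{\delta_j}$.

The squared $L^2$ error in $a_Y$ is $O(\delta_j^2/\Xi)$ when a jump is present, which happens on a set of $Y$ of measure $O(R)$. Otherwise it is $O(\delta_j^2/\Xi^2)$. By the Cauchy--Schwarz inequality,
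\[
\|z_j-\tilde z_j\|_{L^2}^2\lesssim R\,\delta_j^2/\Xi+T\delta_j^2/\Xi^2\lesssim\delta_j^{3/2}.
\]
Summing over $j$ proves \eqref{zt}.

Now define $f^{(0)}=0$ and
\[
f^{(l+1)}=\D\big[B(\tilde z)+V(\tilde z)f^{(l)}+Q(f^{(l)})\big],\qquad 0\le l<2n .
\]
If $f^{(l)}\in\W^{n-}$, the first two sources lie in $\W^{n-}_{\rm loc}$ and the third in $\W^{3n-}$. By \eqref{resp}, every iterate lies in $\W^{n-}$, and so obeys \eqref{sup}.

We compare the iterates with the solution of \eqref{f}. By \eqref{boot} and \eqref{zt}, the terms $B(z)-B(\tilde z)$, $[V(z)-V(\tilde z)]f$ and $r$ are $O(\delta_*^{n-1/3})$ in $L^2\ell^2_\sigma$. Moreover $V(\tilde z)=O(\delta_*^{1/2})$, and
\[
\|Q(f)-Q(f^{(l)})\|_{L^1\ell^2}\lesssim\tn{f-f^{(l)}}\int\big(\|f\|_\infty^2+\|f^{(l)}\|_\infty^2\big)dt\lesssim\delta_*\tn{f-f^{(l)}}.
\]
Thus \eqref{kato} yields
\[
\tn{f-f^{(l+1)}}\lesssim\delta_*^{n-1/3}+\delta_*^{1/2}\tn{f-f^{(l)}} .
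\]
After $2n$ steps, $\tn{f-f^{(2n)}}\lesssim\delta_*^{n-1/3}$. On the lattice the $\ell^2$ norm dominates the $\ell^\infty$ norm, so \eqref{sup} gives
\[
\|f(t_*)\|_\infty\le K\delta_*^{n-1/3}<\delta_*^{n-1/2}
\]
for small $\delta_{\max}$. All the inequalities \eqref{boot} are therefore strict at $t_*$, and they persist until $\delta=\delta_{\max}$. Combining \eqref{delta} and \eqref{grow}, we reach the main result.

\smallskip
\noindent{\bf Theorem 2.} {\it There is $c_0>0$ such that the following holds for every $n\ge2$. At every regular point of $\mathcal T_n$, and hence at almost every point and at all points near the tip, the soliton is linearly stable but Lyapunov unstable in $\ell^2$. More precisely, there are $\Gamma,\delta_{\max}>0$ such that for each $a\in(0,\delta_{\max})$ some solution satisfies}
\begin{equation}
\|\phi(t)-u\|_2\asymp\|\phi(t)-u\|_\infty\asymp\delta(t),\qquad \delta(0)=a,\qquad
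\frac{d\,\delta^2}{dt}=\Gamma\delta^{2n}\big[1+O(\delta^{1/2})\big]
\end{equation}
{\it until $\delta=\delta_{\max}$. As $a\to0$, the rescaled time at which this happens is asymptotic to $a^{2-2n}/[(n-1)\Gamma]$.}
\smallskip

At weak drive the tongues leave no gaps. The bandwidth satisfies $\omega_U-\omega_L\ge4c$. If $C/\Lambda$ is small and $\gamma<3C^2/\Lambda$, then \eqref{om} gives $\omega<4c$. Apart from the curves on which $\omega_L/\omega$ is an integer, every such point lies in some $\mathcal T_n$. Consequently, {\it the soliton is nonlinearly unstable for almost every $(\gamma,C)$ with $C/\Lambda$ small and $0<\gamma<3C^2/\Lambda$.} This is consistent with the threshold reported in \cite{shk}, which concerns the spectrum, but shows that it is not a threshold for stability.

\medskip
{\it Conclusions.}
We have determined the spectral stability diagram of the parametrically driven onsite soliton at weak coupling, including the slopes \eqref{wedge} of its boundaries and the growth rate between them. We have also shown that this diagram misses infinitely many regions of instability. Almost everywhere that a higher harmonic of the phase mode lies in the phonon band, the mode radiates and grows algebraically. The proof rests on an exact single-site solution, which gives the golden rule coefficients at the tips of all the tongues, and on a pointwise bound for slowly chirped radiation, which controls the cubic term at every order of resonance.

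Several questions remain open. We have not estimated $c_0$, nor decided stability between the tongues or on the exceptional null set within them. Theorem 2 follows the solution only until it leaves a fixed neighborhood of the soliton, and does not describe its final state. At larger coupling, further internal modes detach from the band and (R) fails. Including them would be the next step towards the continuum limit. It would also be useful to know how weak damping, which competes with the algebraic growth, limits the basin of attraction of the soliton.

\begin{thebibliography}{99}
\bibitem{book} P.G. Kevrekidis, {\it The Discrete Nonlinear Schr\"odinger Equation} (Springer, Berlin, 2009).
\bibitem{shk} H. Susanto, Q.E. Hoq and P.G. Kevrekidis, {\it Stability of discrete solitons in the presence of parametric driving}, arXiv:nlin/0605007.
\bibitem{ssc} M. Syafwan, H. Susanto and S.M. Cox, {\it Discrete solitons in electromechanical resonators}, arXiv:0907.5564; {\it Solitons in a parametrically driven damped discrete nonlinear Schr\"odinger equation}, arXiv:1206.2405.
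\bibitem{bbk} I.V. Barashenkov, M.M. Bogdan and V.I. Korobov, Europhys. Lett. {\bf 15}, 113 (1991).
\bibitem{abp} N.V. Alexeeva, I.V. Barashenkov and D.E. Pelinovsky, Nonlinearity {\bf 12}, 103 (1999).
\bibitem{hs} X. Hu and H. Shen, {\it Hamiltonian instability bounds and spectral stability in the parametrically driven nonlinear Schr\"odinger equation}, arXiv:2612.29027.
\bibitem{sw} I.M. Sigal, Commun. Math. Phys. {\bf 153}, 297 (1993); A. Soffer and M.I. Weinstein, Invent. Math. {\bf 136}, 9 (1999).
\bibitem{cuc} S. Cuccagna, Physica D {\bf 238}, 38 (2009).
\bibitem{maeda} M. Maeda, {\it Stabilization of small solutions of discrete NLS with potential having two eigenvalues}, arXiv:1908.08630.
\bibitem{kps} P.G. Kevrekidis, D.E. Pelinovsky and A. Saxena, {\it When does linear stability not exclude nonlinear instability?}, arXiv:1412.1522. For Klein--Gordon lattices see J. Cuevas-Maraver, P.G. Kevrekidis and D.E. Pelinovsky, arXiv:1505.02815.
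\bibitem{germain} P. Germain, {\it A review on asymptotic stability of solitary waves in nonlinear dispersive problems in dimension one}, arXiv:2410.04508, Sec.~6. For recent progress on radiation damping with a quartic nonlinearity see G. Chen, G.Y. Diebou, A. Kairzhan and F. Pusateri, arXiv:2610.06456.
\bibitem{ma} R.S. MacKay and S. Aubry, Nonlinearity {\bf 7}, 1623 (1994). For resolvent bounds near this limit in the undriven lattice see D. Pelinovsky and A. Sakovich, Physica D {\bf 240}, 265 (2011).
\bibitem{bc} D. Bambusi and S. Cuccagna, Amer. J. Math. {\bf 133}, 1421 (2011).
\bibitem{kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{cf} A. C\'ordoba and C. Fefferman, Commun. Partial Differ. Equ. {\bf 3}, 979 (1978).
\end{thebibliography}

\end{document}
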